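\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Pathwise limit theorems for population dependent processes]
{A pathwise proof of the limit theorems for multi-type general
branching processes with population dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the branching model of Fan, Hamza, Jagers and Klebaner, where
births and deaths depend on age, on type and on the composition of the whole
population. We give a short proof of its Central Limit Theorem and of the
underlying Law of Large Numbers. One deterministic estimate for the ageing
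equation reduces the problem to the central limit theorem for
finite-dimensional martingales, and yields convergence in $W^{-3}$ rather than
$W^{-4}$. The original statements omit a weak continuity condition which their
proofs use. We supply it, and show by example that it cannot be left out.
\end{abstract}

\maketitle

\section{Introduction}

For a density dependent population described by finitely many counts, Gaussian
fluctuations have a short explanation, due to Kurtz \cite{Kur71},
\cite[Chapter 11]{EK}: the noise is asymptotically Gaussian, and Gronwall's
inequality passes this on to the population. When individuals have ages, the
state is a measure, ageing is an unbounded operator, and proofs are much longer.
Early limit theorems in this setting are due to Oelschl\"ager \cite{Oel90}.
The customary method, going back to M\'etivier \cite{Met87}, is to prove
tightness of the fluctuations through a chain of Sobolev spaces and then to
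identify the limit points; see \cite{FT09} and, recently, \cite{Zot25}. For
rates depending on the entire population, the Law of Large Numbers was obtained
in \cite{HJK13}. Fan, Hamza, Jagers and Klebaner then proved the Central Limit
Theorem by the customary method, for one type in \cite{FHJKa} and for several
types in \cite{FHJKb}.

In this paper, we prove Theorems 1 and 2 of \cite{FHJKb} along Kurtz's lines.
(We refer throughout to the arXiv version of March 2019, and do not revisit its
extensions to migration and monogamy.) The argument in \cite{FHJKb} bounds a
stochastic convolution, derives moment bounds for the fluctuations in $W^{-2}$
and then in $W^{-3}$, checks the Aldous--Rebolledo conditions and C-tightness in
$W^{-4}$, and identifies the limit points. We need none of these steps. The
noise converges in the much smaller space $W^{-1}$, as one sees from its cosine
series. We can therefore afford to treat it as an arbitrary path, at the cost of
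one derivative. The resulting estimate, Proposition \ref{P:Transport}, shows
that once the noise converges almost surely, the fluctuations form a Cauchy
sequence in $W^{-3}$. Existence of the limit, its equation and its continuity
all follow at once.

Several ideas are borrowed. Test functions shifted along the age axis are used
in \cite{FHJKa,FHJKb}. Kaspi and Ramanan \cite{KR13} express the fluctuations of
the ages in a many-server queue as a continuous function of the data and of
stochastic convolutions; theirs is the closest earlier argument that we know.
For interacting diffusions, the pathwise view is due to Tanaka \cite{Tan84}, see
also \cite{Cha24}. Subtracting an additive noise, and approximating a Hilbert
space valued martingale by its projections, are standard devices.

One hypothesis needs repair. In \cite{FHJKb} the parameters are assumed
Lipschitz in total variation, but the proof (Appendix A.2.3 there) applies this
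to measures that converge only weakly. Read literally, both theorems are false.
We state the continuity that is actually used as condition (W). In the Central
Limit Theorem it is needed only for the second moments of the litter sizes.
Section \ref{S:Role} gives counterexamples, and shows that our proof covers every
case in which the Central Limit Theorem of \cite{FHJKb} is true as printed.

Section \ref{S:Model} contains the model and the statements. All proofs are in
Appendix \ref{S:App}, and they use no result of \cite{FHJKa,FHJKb}.

\section{Population dynamics with age and type structure} \label{S:Model}

\subsection{The model set-up}

Let $\K$ be a finite set of types and $\T=[0,T]$. Initial ages are at most
$a^*<\infty$. During $\T$, the state $s=(i,v)$ of an individual, its type and
age, thus lies in $\S=\K\times[0,\omega]$, where $\omega=T+a^*$. Functions on
$\S$ are differentiated in $v$, and $C^j$ has its usual meaning. Let $\B$ be the
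space of bounded Borel functions on $\S$, with the supremum norm. We write
$(f,\mu)=\int f\,d\mu$, and $\|\mu\|$ for the total variation norm. The cone $\M$
of finite positive measures on $\S$ carries the weak topology.

For $K\ge1$, let $S^K_t$ be the sum of the Dirac masses at the states of the
individuals alive at time $t$, with $S^K_0$ deterministic, and let
$\bar S^K=S^K/K$. Ages grow at unit speed. While $\bar S^K=\mu$, an individual in
state $s$ gives birth at rate $b^K_\mu(s)$ and dies at rate $h^K_\mu(s)$. At these
events $S^K$ jumps, respectively, by
\[
\check\eta=\sum_{i}\check\xi^i\delta_{(i,0)}
\qquad\text{and}\qquad
\hat\eta=\sum_{i}\hat\xi^i\delta_{(i,0)}-\delta_s .
\]
The litter sizes $(\check\xi^i)_i$ and $(\hat\xi^i)_i$ are drawn afresh from laws
depending on $(K,\mu,s)$. Rates and laws are measurable in $(\mu,s)$. Suppressing
$(K,\mu,s)$, put $\check m^i=\E\check\xi^i$ and
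$\check\gamma^{ij}=\E\check\xi^i\check\xi^j$, and define $\hat m^i$ and
$\hat\gamma^{ij}$ likewise. A condition on $m$ or $\gamma$ refers to all of these.
With $n^i=b\check m^i+h\hat m^i$ and $w^{ij}=b\check\gamma^{ij}+h\hat\gamma^{ij}$,
let
\begin{align*}
L^K_\mu f&=f'-hf+\sum_i f(i,0)n^i,\\
\Pi^K_\mu f&=b\,\E(f,\check\eta)^2+h\,\E(f,\hat\eta)^2
=\sum_{i,j}f(i,0)f(j,0)w^{ij}+hf^2-2\sum_i f(i,0)h\hat m^i f .
\end{align*}
Compensating the jumps (Section \ref{S:SetupProof}) gives, for $f\in C^1$,
\begin{equation} \label{E:SK}
(f,\bar S^K_t)=(f,\bar S^K_0)+\int_0^t(L^K_{\bar S^K_u}f,\bar S^K_u)\,du
+K^{-1/2}(f,M^K_t),
\end{equation}
where $M^K_t$ is a signed measure and $(f,M^K)$ is a square integrable martingale
with
\begin{equation} \label{E:QV}
\big\langle(f,M^K)\big\rangle_t=\int_0^t(\Pi^K_{\bar S^K_u}f,\bar S^K_u)\,du .
\end{equation}

\subsection{The limit theorems}

The letter $c$ denotes constants independent of $K$. Conditions keep the labels
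they have in \cite{FHJKb}.

\subsubsection{Law of Large Numbers}

Consider the following conditions.
\begin{enumerate}
\item[(C0)] The functions $b,h,m,\gamma$ are bounded, uniformly in $(K,\mu,s)$.
\item[(C1)] For $q=b,h,m$, we have $\|q^K_\mu-q^K_\nu\|_\infty\le c\|\mu-\nu\|$.
\item[(C2)] For $q=b,h,m$ and each $\mu$, there is $q^\infty_\mu$ with
$\|q^K_\mu-q^\infty_\mu\|_\infty\to0$.
\item[(C3)] The measures $\bar S^K_0$ have bounded masses and tend weakly to
$\bar S_0$.
\end{enumerate}
The operators $L^\infty_\mu$ and $\Pi^\infty_\mu$ are formed with the limiting
parameters. The additional condition, on a parameter $q$, is this.
\begin{enumerate}
\item[(W)] For each $\mu\in\M$, $\|q^K_\nu-q^\infty_\mu\|_\infty\to0$ as
$K\to\infty$ and $\nu\to\mu$ weakly.
\end{enumerate}
It follows from (C1) and (C2) if the distance in (C1) is the Prokhorov metric.
As noted in \cite[Section 3.1]{FHJKa}, that was the original form of (C1) in
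\cite{HJK13}.

\begin{theorem} \label{T:LLN}
Assume \textup{(C0)--(C3)}, and \textup{(W)} for $q=b,h,m$. There is exactly one
continuous path $\bar S:\T\to\M$, starting from $\bar S_0$, such that
\begin{equation} \label{E:S}
(f,\bar S_t)=(f,\bar S_0)+\int_0^t(L^\infty_{\bar S_u}f,\bar S_u)\,du,
\qquad f\in C^1,\ t\in\T,
\end{equation}
and $\bar S^K\to\bar S$ in probability in $\D(\T,\M)$.
\end{theorem}

\subsubsection{Spaces and embeddings}

For $j\ge1$, let $W^j$ be the Sobolev space of functions on $\S$ with $j$ square
integrable derivatives, and let $W^{-j}$ be its dual, with norm
$\|\cdot\|_{-j}$. Smooth functions are dense in $W^j$, and the embeddings
$W^j\hookrightarrow C^{j-1}$ and $W^{-j}\hookrightarrow W^{-j-1}$ are compact
\cite{AF}. In particular, $\|\mu\|_{-j}\le c\|\mu\|$ for signed measures, $\M$ is
closed in $W^{-j}$, and $\|\cdot\|_{-j}$ induces the weak topology on $\M$.

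\subsubsection{The Central Limit Theorem}

Let $Z^K=\sqrt K(\bar S^K-\bar S)$. The further conditions are as follows.
\begin{enumerate}
\item[(A0)] The parameter $\gamma$ satisfies (C1) and (C2) as well.
\item[(A1)] All litter sizes are dominated by one variable $\Xi$ with
$\E\Xi^2<\infty$.
\item[(A2)] For $q=b,h,m$, we have
$\sqrt K\sup_\mu\|q^K_\mu-q^\infty_\mu\|_\infty\to0$ and
$\sup_\mu\|q^\infty_\mu\|_{C^4}<\infty$.
\item[(A3)] For $q=b,h,m$ and $\mu\in\M$, there are linear maps
$\partial q^\infty_\mu:W^{-4}\to\B$, with norms bounded in $\mu$, such that
\[
\|q^\infty_\nu-q^\infty_\mu-\partial q^\infty_\mu(\nu-\mu)\|_\infty
=o(\|\nu-\mu\|_{-4})\qquad\text{as }\nu\to\mu\text{ in }\M .
\]
\item[(A4)] The sequence $Z^K_0$ is bounded in $W^{-2}$ and tends to $Z_0$ in
$W^{-4}$.
\end{enumerate}
In \cite{FHJKb}, (A2) also requires smoothness of $q^K$ in $s$, which we do not
use. By (A3) and the mean value inequality along segments in $\M$,
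\begin{equation} \label{E:Lip}
\|q^\infty_\nu-q^\infty_\mu\|_\infty\le c\|\nu-\mu\|_{-4},\qquad q=b,h,m .
\end{equation}
Together with (A2), this gives (W) for $b,h,m$. So Theorem \ref{T:LLN} applies,
and $\bar S$ is well defined.

\begin{theorem} \label{T:CLT}
Assume \textup{(C0)--(C3)}, \textup{(A0)--(A4)}, and \textup{(W)} for $q=\gamma$.
Then $Z^K$ converges weakly in $\D(\T,W^{-3})$, and hence in $\D(\T,W^{-4})$, to
the unique continuous $W^{-3}$-valued process $Z$ such that, for $f\in W^4$ and
$t\in\T$,
\begin{multline} \label{E:Z}
(f,Z_t)=(f,Z_0)+\int_0^t(L^\infty_{\bar S_u}f,Z_u)\,du\\
+\int_0^t\Big(-\partial h^\infty_{\bar S_u}(Z_u)f
+\sum_i f(i,0)\,\partial n^{i,\infty}_{\bar S_u}(Z_u),\ \bar S_u\Big)du+(f,M_t).
\end{multline}
Here $M$ is a continuous Gaussian martingale in $W^{-1}$, with $M_0=0$ and
\[
\big\langle(f,M)\big\rangle_t=V_t(f)
:=\int_0^t(\Pi^\infty_{\bar S_u}f,\bar S_u)\,du .
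\]
\end{theorem}

\subsubsection{The role of weak continuity} \label{S:Role}

The proof of Theorem \ref{T:CLT} uses (W) for $\gamma$ only to show that
\begin{equation} \label{E:Q}
\big\langle(f,M^K)\big\rangle_t\to V_t(f)\quad\text{in probability},
\qquad f\in C^\infty,\ t\in\T .
\end{equation}
The next result describes what happens under the hypotheses printed in
\cite{FHJKb}.

\begin{proposition} \label{P:Sharp}
\textup{(a)} If \textup{(W)} is omitted, Theorems \ref{T:LLN} and \ref{T:CLT} are
false, even for one type and parameters independent of $K$ and $s$.

\textup{(b)} Assume only \textup{(C0)--(C3)} and \textup{(A0)--(A4)}. If
\eqref{E:Q} holds, so does the conclusion of Theorem \ref{T:CLT}. Conversely, if
$Z^K$ converges weakly in $\D(\T,W^{-4})$ to a solution of \eqref{E:Z}, then
\eqref{E:Q} holds.
\end{proposition}

Theorem \ref{T:LLN} is proved in Section \ref{S:LLNProof}, Theorem \ref{T:CLT} in
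Section \ref{S:CLTProof}, and Proposition \ref{P:Sharp} in Section
\ref{S:SharpProof}.

\appendix

\section{Proofs for Section \ref{S:Model}} \label{S:App}

Conditions (C0) and (C3) are in force throughout. Limits in $K$ are taken along
an arbitrary sequence $K\to\infty$.

\subsection{Proofs on the model set-up} \label{S:SetupProof}

\subsubsection{The martingale}

For a vector $r=(h,(n^i)_{i\in\K})$ of functions on $\S$, define $G(r,z)$ by
\[
(f,G(r,z))=\Big(-hf+\sum_i f(i,0)n^i,\ z\Big).
\]
The map $G$ is bilinear. For signed measures $z$ and for $z\in W^{-3}$,
respectively,
\begin{equation} \label{E:G}
\|G(r,z)\|\le c\|r\|_\infty\|z\|,\qquad
\|G(r,z)\|_{-3}\le c\|r\|_{C^3}\|z\|_{-3},
\end{equation}
the latter by Leibniz's rule. Let $r^K_\mu=(h^K_\mu,(n^{i,K}_\mu)_i)$, define
$r_\mu$ likewise from the limiting parameters, and put
\[
M^K_t=\sqrt K\Big(\sum_{u\le t}\Delta\bar S^K_u
-\int_0^tG(r^K_{\bar S^K_u},\bar S^K_u)\,du\Big).
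\]
Between events $(f,\bar S^K_t)$ has derivative $(f',\bar S^K_t)$, which gives
\eqref{E:SK}. Up to the time $\sigma_k$ of the $k$th event, $(f,M^K)$ is a
compensated sum of jumps, and so a martingale satisfying \eqref{E:QV}. Taking
$f=1$, Gronwall's inequality gives $\E(1,\bar S^K_{t\wedge\sigma_k})\le c$. Events
occur at rate at most $cK(1,\bar S^K)$, so $k\,\P(\sigma_k\le T)\le cK$. Hence there
is no explosion, and $\E(1,\bar S^K_t)\le c$. Since
$\Pi^K_\mu f\le c\|f\|_\infty^2$, Doob's inequality yields
\[
\E\sup_t\,(f,M^K_t)^2\le c\|f\|_\infty^2 .
\]

Let $(e_l)_{l\ge1}$ list the functions $\mathbf 1_{i=j}\cos(\pi kv/\omega)$,
$j\in\K$, $k\ge0$, normalised in $W^1$. Integration by parts shows that the $W^1$
product with such a cosine is $1+\pi^2k^2/\omega^2$ times the $L^2$ product. So
$(e_l)$ is an orthonormal basis of $W^1$, and $\sum_l\|e_l\|_\infty^2<\infty$. We
have $\|y\|_{-1}^2=\sum_l(e_l,y)^2$. If $P_d$ is the projection of $W^{-1}$ on the
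first $d$ of these coordinates, with $P_0=0$, then
\begin{equation} \label{E:Tail}
\E\sup_t\|M^K_t-P_dM^K_t\|_{-1}^2\le c\sum_{l>d}\|e_l\|_\infty^2,\qquad d\ge0 .
\end{equation}

\subsubsection{The ageing equation}

Equations \eqref{E:SK}, \eqref{E:S} and \eqref{E:Z} all have the form
\begin{equation} \label{E:T}
(f,z_t)=(f,z_0)+\int_0^t\big[(f',z_u)+(f,g_u)\big]du+(f,y_t),
\qquad f\in C^\infty,\ t\in\T .
\end{equation}
We call $g$ the source and $y$ the noise. The following estimate is deterministic.

\begin{proposition} \label{P:Transport}
Let $z,g:\T\to W^{-3}$ and $y:\T\to W^{-1}$ be bounded and measurable, and satisfy
\eqref{E:T}. Then
\[
\|z_t\|_{-3}\le c\Big(\|z_0\|_{-3}+\int_0^t\|g_u\|_{-3}\,du
+\sup_{u\le t}\|y_u\|_{-1}\Big).
\]
If $z$ and $g$ are signed measures and $y=0$, then
$\|z_t\|\le\|z_0\|+\int_0^t\|g_u\|\,du$.
\end{proposition}

\begin{proof}
Fix $t$ and $\phi\in C_c^\infty(\K\times\R)$, and let $f_u(i,v)=\phi(i,v+t-u)$ on
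$\S$. The path $u\mapsto f_u$ is continuously differentiable in $W^4$, with
derivative $-f_u'$. By \eqref{E:T}, $z-y$ is absolutely continuous in $W^{-4}$. So
for almost every $u$,
\[
\frac{d}{du}(f_u,z_u-y_u)=-(f_u',z_u-y_u)+(f_u',z_u)+(f_u,g_u)
=(f_u',y_u)+(f_u,g_u).
\]
Integrating,
\[
(\phi,z_t)=(f_0,z_0)+\int_0^t\big[(f_u,g_u)+(f_u',y_u)\big]du+(\phi,y_t).
\]
Both $\|f_u\|_{W^3}$ and $\|f_u'\|_{W^1}$ are at most
$\|\phi\|_{W^3(\K\times\R)}$. Every element of $W^3$ extends to $\K\times\R$ with
its norm multiplied by at most a constant, and the functions $\phi$ are dense in
$W^3(\K\times\R)$ \cite{AF}. This proves the first bound. For the second, take the
supremum over $|\phi|\le1$.
\end{proof}

\subsection{Proof of the Law of Large Numbers} \label{S:LLNProof}

By a \emph{realisation} we mean a pair of c\`adl\`ag paths $\bar S^K$ in $\M$ and
$M^K$ in $W^{-1}$ that satisfy \eqref{E:SK}, with the given initial value. Call a
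sequence of realisations \emph{quiet} if $y^K=K^{-1/2}M^K\to0$ uniformly in
$W^{-1}$. Put all the processes on one probability space. By \eqref{E:Tail} with
$d=0$, every sequence $K\to\infty$ has a subsequence along which the realisations
are almost surely quiet.

\subsubsection{Limits of quiet sequences}

Part (ii) below is needed because (C0)--(C3) allow the parameters, and (A0) allows
$\gamma$, to be discontinuous in age.

\begin{proposition} \label{P:Quiet}
Consider a quiet sequence.

\textup{(i)} The masses $(1,\bar S^K_t)$ are uniformly bounded, and a subsequence
of $\bar S^K$ converges, uniformly in $W^{-2}$, to a continuous path $X:\T\to\M$.

\textup{(ii)} Let $\psi^K_u(s)$ be uniformly bounded and measurable in $(u,s)$.
Suppose that $\|\psi^K_u-\psi_u\|_\infty\to0$ for each $u$, where $\psi:\T\to\B$ is
continuous. Along a subsequence as in \textup{(i)},
\[
\int_0^t(\psi^K_u,\bar S^K_u)\,du\to\int_0^t(\psi_u,X_u)\,du,\qquad t\in\T .
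\]
\end{proposition}

\begin{proof}
(i) Take $f=1$ in \eqref{E:SK} and apply Gronwall's inequality to bound the masses.
The sources $g^K_u=G(r^K_{\bar S^K_u},\bar S^K_u)$ are then bounded in total
variation. By \eqref{E:SK}, the paths $\bar S^K-y^K$ are uniformly Lipschitz in
$W^{-2}$. They are bounded in $W^{-1}$, so the Arzel\`a--Ascoli theorem applies.

(ii) By dominated convergence we may replace $\psi^K$ by $\psi$. Approximating
$\psi$ uniformly by step functions of time, we may take $\psi_u=\psi$ constant. So
we must show that $(\psi,O^K)\to(\psi,O)$ for $\psi\in\B$, where
$O^K=\int_0^t\bar S^K_u\,du$ and $O=\int_0^tX_u\,du$. This is clear for continuous
$\psi$. For such $\psi$, use $f(i,v)=\int_0^v\psi(i,a)\,da$ in \eqref{E:SK}:
\[
|(\psi,O^K)|=\Big|\Big(f,\ \bar S^K_t-\bar S^K_0-\int_0^tg^K_u\,du-y^K_t\Big)\Big|
\le c\|f\|_{W^1}\le c\|\psi\|_{L^2}.
\]
Hence $O^K$ and $O$ have Lebesgue densities that are bounded in $L^2$. As continuous
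functions are dense in $L^2$, the convergence extends to all $\psi\in\B$.
\end{proof}

\subsubsection{Convergence of $\bar S^K$}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
The limiting parameters inherit (C0) and (C1). By \eqref{E:G}, the difference $z$ of
two solutions of \eqref{E:S} therefore satisfies \eqref{E:T} with $z_0=0$, $y=0$ and
$\|g_u\|\le c\|z_u\|$. Proposition \ref{P:Transport} and Gronwall's inequality give
$z=0$.

Next, (W) implies that $\mu\mapsto q^\infty_\mu$ is continuous from $\M$ to $\B$:
let $K\to\infty$ first. Take a quiet sequence and a limit $X$ as in Proposition
\ref{P:Quiet}(i). By (W), part (ii) applies to $\psi^K_u=L^K_{\bar S^K_u}f$ and
$\psi_u=L^\infty_{X_u}f$. Passing to the limit in \eqref{E:SK}, we see that $X$
solves \eqref{E:S}. Thus a solution $\bar S$ exists and, by uniqueness,
\begin{equation} \label{E:QuietLim}
\sup_t\|\bar S^K_t-\bar S_t\|_{-2}\to0\quad\text{along every quiet sequence}.
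\end{equation}
Every sequence has an almost surely quiet subsequence, so the supremum in
\eqref{E:QuietLim} tends to zero in probability.
\end{proof}

\subsection{Proof of the Central Limit Theorem} \label{S:CLTProof}

\subsubsection{Convergence of $M^K$}

Apply Proposition \ref{P:Quiet}(ii) along almost surely quiet subsequences, with
$\psi^K_u=\Pi^K_{\bar S^K_u}f$ and $\psi_u=\Pi^\infty_{\bar S_u}f$. By (W) and
\eqref{E:QuietLim}, this proves \eqref{E:Q}. We make no further use of (W) for
$\gamma$.

We need the martingale central limit theorem \cite[Theorem VIII.3.22]{JS}, in the
following form. Let $N^K$ be square integrable martingales and $N$ a continuous
Gaussian martingale, all in $\R^d$ and starting from $0$. Suppose that for every
$\epsilon>0$,
\begin{equation} \label{E:Lind}
\E\sum_{t\le T}|\Delta N^K_t|^2\,\mathbf 1_{|\Delta N^K_t|>\epsilon}\to0 .
\end{equation}
Then $N^K$ converges weakly to $N$ in $\D(\T,\R^d)$ if and only if the matrices
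$\langle N^K\rangle_t$ tend to $\langle N\rangle_t$ in probability, for each
$t\in\T$.

\begin{proposition} \label{P:M}
Under \textup{(A1)} and \eqref{E:Q}, $M^K$ converges weakly in $\D(\T,W^{-1})$ to a
martingale $M$ as described in Theorem \ref{T:CLT}.
\end{proposition}

\begin{proof}
The quadratic forms $V_t$ are continuous and non-decreasing in $t$. Hence there are
jointly Gaussian continuous martingales $(M^l)_{l\ge1}$ whose covariations are
obtained by polarising $V_t$ at the $e_l$. Since $V_T(f)\le c\|f\|_\infty^2$, they
obey the bound \eqref{E:Tail}. They are therefore the coordinates of a continuous
Gaussian martingale $M$ in $W^{-1}$, and $\langle(f,M)\rangle=V(f)$ for $f\in W^1$.

Let $N^K=((f_l,M^K))_{l\le d}$ for smooth $f_1,\dots,f_d$. Its jumps are dominated
by $cK^{-1/2}(1+\Xi)$ and occur at rate at most $cK(1,\bar S^K)$. So the expectation
in \eqref{E:Lind} is at most
\[
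c\,\E\big[(1+\Xi)^2;\ c(1+\Xi)>\epsilon\sqrt K\big]\to0 .
\]
Taking $f_l=e_l$ and polarising \eqref{E:Q}, we find that $P_dM^K$ converges weakly
to $P_dM$ for each $d$. By \eqref{E:Tail}, $P_dM^K-M^K$ and $P_dM-M$ tend to zero in
probability as $d\to\infty$, uniformly in $t$ and $K$. The claim follows
\cite[Theorem 3.2]{Bil}.
\end{proof}

\subsubsection{Linearisation}

Sums and products of bounded parameters inherit (A2), (A3) and \eqref{E:Lip}, so
these hold for $r$. Equation \eqref{E:Z} is \eqref{E:T} with noise $M$ and source
$A_uZ_u$, where
\[
A_uz=G(r_{\bar S_u},z)+G(\partial r_{\bar S_u}(z),\bar S_u).
\]
By \eqref{E:G}, $\|A_uz\|_{-3}\le c\|z\|_{-3}$. Also, $A_uz$ is measurable in $u$,
because $\partial r_\mu(\nu)=\lim_kk(r_{\mu+\nu/k}-r_\mu)$ for $\nu\in\M$, and $\M$
spans a dense subspace of $W^{-4}$. Finally, $Z^K_0\to Z_0$ in $W^{-3}$, by (A4) and
the compactness of $W^{-2}\hookrightarrow W^{-3}$.

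\begin{proposition} \label{P:Lin}
For any realisation, $Z^K$ satisfies \eqref{E:T} with noise $M^K$ and a source of
the form $A_uZ^K_u+R^K_u$. Along any sequence of realisations with
$\sup_{K,t}\|M^K_t\|_{-1}<\infty$, we have $\int_0^T\|R^K_u\|_{-3}\,du\to0$.
\end{proposition}

\begin{proof}
Fix $u$, and write $\nu=\bar S^K_u$, $\mu=\bar S_u$ and $z=Z^K_u=\sqrt K(\nu-\mu)$.
Subtracting \eqref{E:S} from \eqref{E:SK} shows that the source is
$\sqrt K\,[G(r^K_\nu,\nu)-G(r_\mu,\mu)]$. By bilinearity,
\[
R^K_u=G\big(\sqrt K(r^K_\nu-r_\nu),\nu\big)+G(r_\nu-r_\mu,z)
+\sqrt K\,G\big(r_\nu-r_\mu-\partial r_\mu(\nu-\mu),\mu\big).
\]
The sequence is quiet, so the masses are bounded and $\nu\to\mu$ by
\eqref{E:QuietLim}. We bound the three terms in $W^{-3}$ using \eqref{E:G}.
\begin{itemize}
\item The first tends to zero uniformly in $u$, by (A2).
\item The second is at most $c\|r_\nu-r_\mu\|_{C^3}\|z\|_{-3}$. Here $r_\nu-r_\mu$
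is bounded in $C^4$ and tends to zero uniformly, by \eqref{E:Lip}. By the
Arzel\`a--Ascoli theorem, it tends to zero in $C^3$.
\item The third is at most $c\|z\|_{-4}$ by \eqref{E:Lip} and (A3), and it is
$o(1)\|z\|_{-4}$ by (A3).
\end{itemize}
Thus $\epsilon^K_u=\|R^K_u\|_{-3}/(1+\|Z^K_u\|_{-3})$ is uniformly bounded and tends
to zero for each $u$. In particular, the source has norm at most
$c(1+\|Z^K_u\|_{-3})$. Proposition \ref{P:Transport} and Gronwall's inequality give
$\sup_{K,u}\|Z^K_u\|_{-3}<\infty$, and dominated convergence completes the proof.
\end{proof}

\subsubsection{Convergence of $Z^K$}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
If $z$ satisfies \eqref{E:T} with source $A_uz_u+R_u$, then Proposition
\ref{P:Transport} and Gronwall's inequality give
\begin{equation} \label{E:Stab}
\sup_t\|z_t\|_{-3}\le c\Big(\|z_0\|_{-3}+\int_0^T\|R_u\|_{-3}\,du
+\sup_t\|y_t\|_{-1}\Big).
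\end{equation}

Since $\bar S$ is deterministic, Theorem \ref{T:LLN} and Proposition \ref{P:M} show
that $(\bar S^K,M^K)$ converges weakly to $(\bar S,M)$. By Skorokhod's
representation theorem \cite[Theorem 6.7]{Bil}, we may assume that the convergence
is almost sure. The new pairs have the same laws as the old, so they are still
almost surely realisations. As $M$ is continuous, $M^K\to M$ uniformly in $W^{-1}$.

Apply \eqref{E:Stab} to $z=Z^K-Z^{K'}$, with $R=R^K-R^{K'}$ and $y=M^K-M^{K'}$. By
Proposition \ref{P:Lin}, the right-hand side tends to zero almost surely as
$K,K'\to\infty$. So $Z^K$ converges, uniformly in $W^{-3}$, to a c\`adl\`ag path $Z$.
Passing to the limit in \eqref{E:T} gives \eqref{E:Z} for smooth $f$, and then for
$f\in W^4$ by density. The equation shows that $Z$ has no jumps. Finally, by
\eqref{E:Stab} with $R=0$, the solution of \eqref{E:Z} is unique and is a Lipschitz
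function of the path $M$. Its law therefore does not depend on the sequence
$K\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Sharp}} \label{S:SharpProof}

\begin{proof}
(a) Take one type, no deaths, integer $K$ and $S^K_0=\sum_{k=1}^K\delta_{k/K}$. Then
$\bar S_0$ is Lebesgue measure on $[0,1]$, and $Z^K_0\to0$ in $W^{-2}$. Let
\[
\theta(\mu)=\min\Big\{1,\sum_s\mu(\{s\})\Big\}.
\]
This is a Borel function with $|\theta(\mu)-\theta(\nu)|\le\|\mu-\nu\|$. It vanishes
on measures with a density, whereas $\theta(\bar S^K_t)=1$ for all $K$ and $t$.

For Theorem \ref{T:LLN}, let $b_\mu=\theta(\mu)$ and $\check\xi=1$. Conditions
(C0)--(C3) hold. The population size is a Yule process, so $(1,\bar S^K_t)\to e^t$.
But Lebesgue measure on $[t,t+1]$, which has mass $1$, solves \eqref{E:S}. It is the
only solution, since our proof of uniqueness did not use (W).

For Theorem \ref{T:CLT}, let $b=1$, and let $\check\xi$ equal $0,1,2$ with
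probabilities $\theta/2$, $1-\theta$, $\theta/2$. Then $\check m=1$ and
$\check\gamma=1+\theta$, and all of (C0)--(C3) and (A0)--(A4) hold. The measure
$\bar S_t$ has density $e^{t-v}$ on $[0,t)$ and $1$ on $[t,t+1]$. Hence
$V_t(1)=e^t-1$, and \eqref{E:Z} gives $(1,Z_t)$ the variance $e^{2t}-e^t$. However,
the process coincides with the one in which $\theta$ is replaced by the constant $1$.
Theorem \ref{T:CLT} applies to the latter, and shows that the limit of $(1,Z^K_t)$
has variance $2(e^{2t}-e^t)$.

(b) The first claim was proved in Section \ref{S:CLTProof}. For the converse, note
that $\sup_t\|M^K_t\|_{-1}$ is bounded in probability, by \eqref{E:Tail}. Proposition
\ref{P:Lin} applies to every sequence of realisations with bounded noise, so
$\int_0^T\|R^K_u\|_{-3}\,du\to0$ in probability. Thus, for smooth $f$, the martingale
$(f,M^K_t)$ differs from
\[
(f,Z^K_t-Z^K_0)-\int_0^t\big[(f',Z^K_u)+(f,A_uZ^K_u)\big]du
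\]
by a term that tends to zero in probability, uniformly in $t$. By (A2) and (A3), this
expression is a continuous function of $Z^K\in\D(\T,W^{-4})$. So $(f,M^K)$ converges
weakly to $(f,M)$. Condition \eqref{E:Lind} was checked using only (A1), and the
martingale central limit theorem now gives \eqref{E:Q}.
\end{proof}

\end{document}
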